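\documentclass[11pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}[1]{\lvert#1\rvert}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Extremal sets for unit distances and diameters]{Extremal sets for unit distances and diameters: an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Swanepoel states that for $d\geq 4$ and large $n$, every set of $n$ points in $\R^d$ with the most unit distances, or the most diameters, is a Lenz configuration.
We give a short, self-contained proof in every case except that of diameters in $\R^7$.
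In that case the statement is false, and the same proof yields the correct structure and the exact maximum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Unit distances}
Write $u(S)$ for the number of pairs at distance $1$ in a finite set $S$, and $u_d(n)$ for the largest value of $u(S)$ over sets of $n$ points in $\R^d$.
Throughout, $d\geq 4$ and $p=\lfloor d/2\rfloor$.

Lenz's construction spreads the points evenly over $p$ concentric circles of radius $1/\sqrt2$ in mutually orthogonal planes.
It has at least $t_p(n)=\frac{p-1}{2p}n^2-O(1)$ unit distances, where $t_p(n)$ is the largest number of edges of a $p$-partite graph on $n$ vertices.
Erd\H{o}s \cite{Erdos60} proved that this is asymptotically best possible.
For even $d$ the next term is linear \cite{Erdos67}, and $u_4(n)$ is known exactly from the work of Brass \cite{Brass} and van Wamelen \cite{VW}.
For odd $d$ the next term has order $n^{4/3}$, by a theorem of Erd\H{o}s and Pach \cite{EP}.

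\subsection{Diameters}
When counting diameters we always scale the diameter to be $1$.
The largest number $M_d(n)$ of diameters among $n$ points in $\R^d$ is then the maximum of $u(S)$ over $n$-point sets of diameter at most $1$.
Its leading term is again $\frac{p-1}{2p}n^2$ \cite{Erdos60}.

Swanepoel \cite{Sw} studied the two problems together.
His main theorem asserts that for large $n$ the \emph{extremal sets}, those attaining $u_d(n)$ or $M_d(n)$, are all of Lenz's type.
The argument uses the Erd\H{o}s--Simonovits stability theorem, the $O(n^{4/3})$ bound for unit distances on a sphere, and the bound $2n-2$ for diameters in $\R^3$.
It treats even $d$, $d=5$ and odd $d\geq7$ separately.
We know of no other proof.

\section{New results}\label{results}
Split $\R^d$ into $p$ mutually orthogonal subspaces, all of dimension $2$, except for one of dimension $3$ when $d$ is odd.
In the $i$th subspace take the circle or $2$-sphere of radius $r_i$ about the origin, where $r_i^2+r_j^2=1$ whenever $i\neq j$.
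As in \cite{Sw}, a finite set contained in a translate of their union is a \emph{Lenz configuration}.

A finite set in $\R^7$ is a \emph{skew configuration} if it lies on three circles with three different centres, such that points on different circles are always at distance $1$.

\begin{theorem}\label{main}
Let $d\geq4$, and let $n$ be sufficiently large in terms of $d$.
\begin{enumerate}
\item Every $n$-point set in $\R^d$ that is extremal for unit distances is a Lenz configuration.
\item If $d\neq7$, every $n$-point set in $\R^d$ that is extremal for diameters is a Lenz configuration.
\item Every $n$-point set in $\R^7$ that is extremal for diameters is a skew configuration, and is not a Lenz configuration.
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{Sw} consists of (a) and (b) without the restriction $d\neq7$.
The following example shows that the restriction is needed.
Let $k=n/3+O(1)$ be odd, let $\rho\leq1/\sqrt3$ be the circumradius of a regular $k$-gon of diameter $1$, and put $h=\frac12\sqrt{1-2\rho^2}$.
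In $\R\times\R^2\times\R^2\times\R^2$ consider the circles
\begin{equation}\label{example}
\begin{gathered}
\{(-h,v,0,0):|v|=\rho\},\qquad \{(h,0,0,v):|v|=\rho\},\\
\{(0,0,v,0):|v|^2=1-\rho^2-h^2\}.
\end{gathered}
\end{equation}
Points on different circles are at distance $1$.
Inscribe a regular $k$-gon in each of the first two, and put the remaining points on a short arc of the third.
Each polygon has $k$ diameters, so the set has $t_3(n)+2n/3-O(1)$ diameters.
A Lenz configuration in $\R^7$ has at most $t_3(n)+n/3+O(1)$ (see Section~\ref{extremal}).

The oversight in \cite{Sw} is in Lemma~8 of the arXiv version: if all distances between two sets equal $1$, their affine hulls are orthogonal, but they need not meet.
Skew configurations were found by Clemen and Liu \cite{CL} as nearly extremal, but not extremal, sets for the number of equilateral triangles.
We have not seen their effect on diameters recorded.
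The formula for $M_7(n)$ in \cite{Sw} has to be replaced by the following.

\begin{corollary}\label{seven}
For all sufficiently large $n$,
\[
M_7(n)=\begin{cases}
t_3(n+1)+1 & \text{if } n\equiv1,2,3\pmod 6,\\
t_3(n+1) & \text{if } n\equiv0,4,5\pmod 6.
\end{cases}
\]
\end{corollary}

\section{Overview of the paper}
Section~\ref{geometry} collects the geometry.
In Section~\ref{optimised} we follow \cite{Sw} in distinguishing weak and strong configurations, and show by one exchange inequality that extremal weak configurations are strong.

The main simplification is to work with the minimum degree in place of the number of edges.
In Section~\ref{degree} a direct count shows that every set of large minimum degree is a weak configuration, with no exceptional points.
In Section~\ref{extremal} the minimum degree is obtained by induction.
An extremal $n$-point set that is strong can be extended by a point of large degree, and this forces all degrees in all extremal $(n+1)$-point sets to be large.

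None of the three theorems listed at the end of the introduction is used, nor is the Erd\H{o}s--Stone theorem.
All references below are for attribution only.

\section{Geometric preliminaries}\label{geometry}
Points at distance $1$ are called \emph{neighbours}.
A point is \emph{joined} to a set if it is a neighbour of every point of that set.
As $y$ ranges over a circle or $2$-sphere, $|x-y|^2$ is an affine function of $y$.
Hence a point not joined to a circle has at most two neighbours on it, and the neighbours on a $2$-sphere of a point not joined to it lie in a plane.

\begin{lemma}\label{low}
Let $X$ be a set of $k\geq1$ points on a circle or $2$-sphere $\Gamma$ of radius $R$.
\begin{enumerate}
\item\label{sparse} We have $u(X)\leq k$ on a circle, and $u(X)=O(k^{5/3})$ on a $2$-sphere.
\end{enumerate}
Suppose also that $X$ has diameter at most $1$ and that $R\geq1/\sqrt2$.
\begin{enumerate}\setcounter{enumi}{1}
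\item\label{extend} If $k\geq2$, a new point of $\Gamma$ can be added to $X$ so that the diameter remains at most $1$.
\item\label{one} If $\Gamma$ is a circle, then $u(X)\leq1$.
\item\label{HP} If $\Gamma$ is a $2$-sphere, then $u(X)\leq k$.
\end{enumerate}
\end{lemma}

These facts are known.
The count in \eqref{sparse} is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.
Part \eqref{HP} is the spherical Hopf--Pannwitz theorem \cite{KMW}, for which we adapt the usual planar proof.

\begin{proof}
\eqref{sparse} On a circle all degrees are at most $2$.
Three points of a $2$-sphere have at most two common neighbours on it, so $\sum_{x\in X}\binom{\deg x}{3}\leq2\binom k3$, and the bound follows by convexity.

For the other parts, centre $\Gamma$ at the origin and put $\gamma=R^2-\frac12\geq0$.
Then $x\cdot y\geq\gamma$ for all $x,y\in X$, with equality exactly for neighbours.

\eqref{extend} A point $w$ on the shorter great arc between $x,y\in X$ has the form $\alpha x+\beta y$ with $\alpha,\beta\geq0$ and $\alpha+\beta\geq1$.
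So $w\cdot z\geq\gamma$ for all $z\in X$.

\eqref{one} Vectors in a plane with pairwise nonnegative inner products lie within a right angle.
So $X$ lies on a quarter circle, and only its two outermost points can be neighbours.

\eqref{HP} We may assume that some $x\in X$ has three neighbours $a,b,c\in X$.
Put $o=\gamma x/R^2$.
The vectors $a'=a-o$, $b'=b-o$, $c'=c-o$ are orthogonal to $x$ and have equal length.
For every $y\in X$,
\[ y\cdot a',\ y\cdot b',\ y\cdot c'\ \geq\ \mu(y):=\gamma-y\cdot o\ \geq\ 0. \]
In particular $a'\cdot b'=a\cdot b'\geq0$, and likewise for the other two pairs.
So $a',b',c'$ lie within a right angle, and after renaming, $b'=\alpha a'+\beta c'$ with $\alpha,\beta>0$ and $\alpha+\beta>1$.
If $y\in X$ is a neighbour of $b$, then $\mu(y)=y\cdot b'\geq(\alpha+\beta)\mu(y)$.
This forces $\mu(y)=y\cdot a'=y\cdot c'=0$.
Thus $y=\pm x$, and $y=x$ because $x\cdot y\geq0$.
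So $b$ has degree $1$, and we delete it and use induction.
\end{proof}

The next lemma is needed only for diameters in $\R^5$.
The configurations are Swanepoel's \cite{Sw}; writing them in coordinates shortens the verification.

\begin{lemma}\label{sphere}
For every large $k$, some $2$-sphere of radius less than $1/\sqrt2$ contains a $k$-point set $X$ of diameter $1$ with $u(X)\geq2k-2$.
\end{lemma}

\begin{proof}
By scaling, it suffices to find $c>0$ and $k$ unit vectors in $\R^3$ whose inner products are all at least $-c$, with equality for at least $2k-2$ pairs.
Call such pairs \emph{tight}.
For a large integer $l$ and $0<\eta\leq\pi/(l+1)$, put
\[ c=\frac{\cos\eta}{1+\cos\eta},\qquad s=\sqrt{1-c^2},\qquad \varphi_j=\Bigl(j-\frac l2\Bigr)\eta, \]
\[ z=(0,0,1),\qquad x_j=\bigl((-1)^js\sin\varphi_j,\ (-1)^js\cos\varphi_j,\ -c\bigr)\quad(0\leq j\leq l). \]
These vectors are distinct, $z\cdot x_j=-c$, and for $i<j$,
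\[ x_i\cdot x_j=c^2+(-1)^{j-i}s^2\cos\bigl((j-i)\eta\bigr)\geq c^2-s^2\cos\eta=-c, \]
with equality if $j=i+1$.
So we have $l+2$ vectors and $2l+1$ tight pairs.
For even $k$, take $l=k-2$ and $\eta=\pi/(l+1)$.
Then $x_0x_l$ is also tight, and we are done.

For odd $k$, take $l=k-4$; we need two more vectors and five more tight pairs.
Let $\xi_j$ be the first coordinate of $x_j$.
The smallest of these is $\xi_0=\xi_l<0$, and the largest is $\xi_1=\xi_{l-1}>0$.
Put $\alpha=\arctan(-\xi_0/c)$, $\beta=\arctan(\xi_1/c)$ and
\[ v=(\sin2\alpha,0,\cos2\alpha),\qquad w=(-\sin2\beta,0,\cos2\beta). \]
Then
\[ v\cdot x_j+c=(\xi_j-\xi_0)\sin2\alpha\geq0,\qquad w\cdot x_j+c=(\xi_1-\xi_j)\sin2\beta\geq0, \]
which gives four tight pairs.
As $\eta\to0$ we have $\alpha,\beta\to0$ and $c\to\frac12$.
At $\eta=\pi/(l+1)$, both $\alpha$ and $\beta$ are close to $\pi/3$, since $l$ is large.
So for some $\eta$ we have $2\alpha+2\beta=\arccos(-c)$.
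Then $vw$ is tight, and $v\cdot z$ and $w\cdot z$ lie strictly between $-c$ and $1$, which also shows that $v$ and $w$ are new vectors.
\end{proof}

A \emph{frame} is a family of $p$ circles $C_1,\dots,C_p$ in $\R^d$ such that points on different circles are always neighbours.
Let $C_i$ have centre $h_i$ and radius $\rho_i$, and let $V_i$ be the linear subspace parallel to its plane.
A point $x$ is joined to $C_i$ exactly when
\begin{equation}\label{joined}
x-h_i\perp V_i\quad\text{and}\quad |x-h_i|^2=1-\rho_i^2 .
\end{equation}
It follows that $V_j\perp V_i$ and $h_j-h_i\perp V_i$ for $j\neq i$.
Thus every difference of two centres is orthogonal to every $V_i$, and after a translation,
\[ \R^d=L\oplus V_1\oplus\dots\oplus V_p,\qquad h_1,\dots,h_p\in L, \]
the sum being orthogonal.
We identify $L$ with $\{0\}$ if $d$ is even and with $\R$ if $d$ is odd.
Then
\begin{equation}\label{radii}
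\rho_i^2+\rho_j^2+(h_i-h_j)^2=1\qquad(i\neq j).
\end{equation}

Let $\Sigma_i\supseteq C_i$ be the set of points joined to every $C_j$ with $j\neq i$.
A \emph{pole} is a point joined to all $p$ circles.
A finite set is a \emph{weak configuration} if, for some frame, it lies in $\Sigma_1\cup\dots\cup\Sigma_p$.
It is a \emph{strong configuration} if it lies in $\Sigma_i\cup\bigcup_{j\neq i}C_j$ for some frame and some $i$.

\begin{lemma}\label{frame}
The following hold for every frame.
\begin{enumerate}
\item\label{shape} If $d$ is odd and the centres $h_j$ with $j\neq i$ coincide, then $\Sigma_i$ is the $2$-sphere in $L\oplus V_i$ with that centre and radius $(1-\rho_j^2)^{1/2}$.
Otherwise $\Sigma_i=C_i$.
\item\label{off} For $i\neq j$, no point of $\Sigma_i\setminus C_i$ has a neighbour in $\Sigma_j\setminus C_j$.
\item\label{poles} There are at most two poles, and distinct poles are at distance at least $\sqrt2$.
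\item\label{wide} For each $i$, either $\Sigma_i$ or some $C_j$ with $j\neq i$ has radius at least $1/\sqrt2$.
\item\label{class} A strong configuration is a Lenz configuration, or else $d=7$ and it is a skew configuration.
\end{enumerate}
\end{lemma}

The dichotomy for the centres in \eqref{class} also appears in \cite{CL}.

\begin{proof}
\eqref{shape} By \eqref{joined}, $\Sigma_i$ is an intersection of spheres of the space $L\oplus V_i$, with centres $h_j$ ($j\neq i$), each containing $C_i$.
For even $d$ they all equal $C_i$.
For odd $d$, two of them coincide if they are concentric, and otherwise meet only in $C_i$.

\eqref{off} Let $x\in\Sigma_i\setminus C_i$, $y\in\Sigma_j\setminus C_j$, $x'\in C_i$ and $y'\in C_j$.
Since $|x-y'|=|x'-y|=|x'-y'|=1$, we have
\[ |x-y|^2=1-2(x-x')\cdot(y-y'). \]
The vectors $x-x'\in L\oplus V_i$ and $y-y'\in L\oplus V_j$ have nonzero components in $L$, so their inner product is not zero.

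\eqref{poles} By \eqref{radii}, $\rho_i^2\leq\frac12$ for some $i$.
By \eqref{joined}, every pole lies in $L$ at distance $(1-\rho_i^2)^{1/2}$ from $h_i$.

\eqref{wide} For $p=2$, the squares of the two radii add up to $1$.
For $p\geq3$, number the circles so that $h_1\leq h_2\leq h_3$.
Then \eqref{radii} gives
\begin{equation}\label{middle}
2\rho_2^2=1+2(h_2-h_1)(h_3-h_2)\geq1,
\end{equation}
so both $C_2$ and $\Sigma_2$ have radius at least $1/\sqrt2$.

\eqref{class} A finite subset of $\Sigma_i\cup\bigcup_{j\neq i}C_j$ is a Lenz configuration if $d$ is even or $\Sigma_i$ is a $2$-sphere.
Otherwise it lies on the $p$ circles, and we are free to choose another $i$.
So we are done if all centres but at most one coincide.
This is trivially so for $p=2$, and if it fails for $p=3$, the configuration is skew.
For $p\geq4$, \eqref{radii} gives $(h_i-h_j)(h_k-h_l)=0$ for distinct $i,j,k,l$.
If, say, $h_1\neq h_2$, then $h_3=\dots=h_p$, and $(h_1-h_3)(h_2-h_4)=0$ shows that $h_1$ or $h_2$ has this value too.
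\end{proof}

\section{Optimised configurations}\label{optimised}
Fix $d$ and one of the two problems.
For unit distances, let $f=u_d$ and call every finite set \emph{admissible}.
For diameters, let $f=M_d$ and call a finite set admissible if its diameter is at most $1$.
Implied constants depend only on $d$.
Put $m=n/p$ and $\tau=\frac{p-1}{2p}n^2$, so that
\begin{equation}\label{turan}
\sum_{i<j}n_in_j=\tau-\frac12\sum_i(n_i-m)^2\qquad\text{if } n_1+\dots+n_p=n.
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lower}
For large $n$:
\begin{enumerate}
\item\label{Lenz} $f(n)\geq\tau-O(1)$;
\item\label{grid} $u_d(n)\geq\tau+\Omega(n^{4/3})$ if $d$ is odd;
\item\label{apex} $M_d(n)\geq\tau+m-O(1)$ if $d$ is odd;
\item\label{five} $M_5(n)\geq\lfloor n^2/4\rfloor+n$.
\end{enumerate}
\end{lemma}

The construction in \eqref{grid} comes from \cite{EHP,EP}, here with Elekes's grid of points and lines.
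Those in \eqref{apex} and \eqref{five} are from \cite{Sw}.

\begin{proof}
\eqref{Lenz} Use Lenz's construction, with the points on a short arc of each circle.

\eqref{grid} In that construction, replace one circle by a $2$-sphere of radius $1/\sqrt2$.
Consider the integer vectors $(a,b,1)$ and $(s,-1,t)$ with $1\leq a,s\leq k$, $1\leq b\leq2k^2$ and $1\leq t\leq k^2$.
They have $3k^3$ different directions, and the solutions of $b=as+t$ give $k^4$ orthogonal pairs.
Scaled to lie on the sphere, these pairs become neighbours.
Take the largest $k$ with $3k^3\leq m$.

\eqref{apex} Take the set in \eqref{Lenz} with $n-1$ points and add a pole.

\eqref{five} Take the set of Lemma~\ref{sphere} with $k=\lfloor n/2\rfloor+1$, on a sphere of radius $r$.
On the concentric orthogonal circle of radius $\sqrt{1-r^2}$, choose $n-k$ points of a minor arc with chord $1$, including its ends.
This gives at least $k(n-k)+2k-1=\lfloor n^2/4\rfloor+n$ diameters.
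\end{proof}

\subsection{From weak to strong configurations}
Given a frame and an $n$-point set $S$, let $P$ be the set of poles in $S$, and put
\[ S_i=(S\cap\Sigma_i)\setminus P,\qquad n_i=\card{S_i},\qquad k_i=\card{S_i\setminus C_i}. \]
The sets $P,S_1,\dots,S_p$ are disjoint, and $S\cap C_i\subseteq S_i$.
A point of $S_i$ is not joined to $C_i$, so it has at most two neighbours there.
We call $S$ a \emph{balanced} weak configuration if these sets cover $S$ and $0.9m\leq n_i\leq1.1m$ for all $i$.

\begin{proposition}\label{strong}
For large $n$, an extremal $n$-point set that is a balanced weak configuration is a strong configuration.
\end{proposition}

\begin{proof}
Otherwise two of the $k_i$ are positive, say $k_1$ and $k_2$.
Then $d$ is odd and $\Sigma_1,\Sigma_2$ are $2$-spheres.
By Lemma~\ref{frame}\eqref{off} and \eqref{poles},
\begin{equation}\label{count}
u(S)=\sum_{i<j}(n_in_j-k_ik_j)+\sum_iu(S_i\cup P).
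\end{equation}
Every point of $S\setminus S_1$ is joined to $C_1$.
So $S$ remains admissible if $S_1$ is exchanged for any admissible set $S_1'$ of $n_1$ points on $C_1$.
With $k=k_2+\dots+k_p$, extremality gives
\begin{equation}\label{exchange}
0<k_1k\leq u(S_1\cup P)-u(S_1'\cup P).
\end{equation}

\smallskip
\emph{Unit distances.}
Assume that $k_1\leq k_2$, and choose $S_1'\supseteq S\cap C_1$.
By Lemma~\ref{low}\eqref{sparse}, the right side of \eqref{exchange} is at most $4k_1+O(k_1^{5/3})$.
Hence $k_1\leq k=O(k_1^{2/3})$, so all the $k_i$ are bounded.
Now \eqref{count} gives $u(S)\leq\tau+O(n)$, contrary to Lemma~\ref{lower}\eqref{grid}.

\smallskip
\emph{Diameters.}
Here $\card P\leq1$.
Assume that $\rho_1\geq\rho_2$.
If $p\geq3$, then all centres coincide by Lemma~\ref{frame}\eqref{shape}, and every $\rho_i$ equals $1/\sqrt2$.

Suppose that $\rho_1<1/\sqrt2$.
Then $d=5$, and both $\Sigma_1$ and $\Sigma_2$ have radius greater than $1/\sqrt2$.
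By \eqref{count} and Lemma~\ref{low}\eqref{HP},
\[ u(S)\leq n_1n_2-1+n+\card P<(n_1+\card P)n_2+n\leq\lfloor n^2/4\rfloor+n, \]
contrary to Lemma~\ref{lower}\eqref{five}.

So $\rho_1\geq1/\sqrt2$, and Lemma~\ref{low}\eqref{one} and \eqref{HP} apply to $C_1$ and $\Sigma_1$.
Choose $S_1'$ on a minor arc with chord $1$, including its ends.
If $\card P=1$, then $u(S_1'\cup P)=n_1+1\geq u(S_1\cup P)$, contrary to \eqref{exchange}.
Hence $P=\emptyset$.
Counting the diameters of $S_1$ with two, one and no ends on $C_1$ gives
\[ u(S_1)\leq1+2k_1+k_1 . \]
As $u(S_1')=1$, \eqref{exchange} yields $k\leq3$.
So $u(S_j)\leq u(S\cap C_j)+O(1)$ for $j\geq2$.
Since also $u(S_1)\leq n_1$, we have $u(S_1)\leq\frac23n_1+\frac13(1+3k_1)$.
The term $k_1$ here is absorbed by $-k_1k_2$ in \eqref{count}, and therefore
\[ u(S)\leq\tau+\tfrac23n_1+\sum_{j\geq2}u(S\cap C_j)+O(1). \]
For $p\geq3$ the sum is at most $p-1$, and $\frac23n_1<0.8m$, contrary to Lemma~\ref{lower}\eqref{apex}.
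For $p=2$ the sum is at most $n_2$, so $u(S)\leq\tau+n-0.3m+O(1)$, contrary to Lemma~\ref{lower}\eqref{five}.
\end{proof}

\section{Sets of large minimum degree}\label{degree}
Put $\epsi=1/(20p)$.
The next result takes the place of the stability theorems in \cite{Sw}.
The descent in dimension in its second step is a familiar device for point--hyperplane incidences; compare \cite{AS,SS}.

\begin{proposition}\label{weak}
Let $n$ be large, and let $S$ be a set of $n$ points in $\R^d$, each with at least $n-(1+\epsi)m$ neighbours in $S$.
Then $S$ is a balanced weak configuration.
\end{proposition}

\begin{proof}
Call a subset of $\R^d$ \emph{good} if all but at most $(1+2\epsi)m$ points of $S$ are joined to it.

\smallskip
\emph{Step 1. A nonempty set $T\subseteq S$ is good if each point of $S$ not joined to $T$ has at most $\frac\epsi2\card T$ neighbours in $T$.}

Suppose that $b$ points of $S$ are not joined to $T$.
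Counting the pairs in $T\times S$ that are not at distance $1$ gives $b(1-\frac\epsi2)\card T\leq(1+\epsi)m\card T$.
Hence $b\leq(1+2\epsi)m$.

\smallskip
\emph{Step 2. There is a frame of good circles.}

Suppose that good circles $C_1,\dots,C_i$ have been chosen, where $0\leq i<p$.
Let $T$ be the set of points of $S$ joined to all of them.
Its size is at least
\begin{equation}\label{size}
n-(p-1)(1+2\epsi)m=(0.9+2\epsi)m.
\end{equation}
As long as some $x\in S$ that is not joined to $T$ has more than $\frac\epsi2\card T$ neighbours in $T$, replace $T$ by the set of these neighbours.
After the first replacement, $T$ lies on the unit sphere about some point $x_0$.
Each later replacement intersects $T$ with the hyperplane bisecting $x_0x$, and so lowers the dimension of its affine hull.
Thus the process stops after at most $d+1$ replacements, with $\card T\geq0.9(\epsi/2)^{d+1}m\geq3$.

By Step 1, the final $T$ is good.
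Choose three of its points.
They have a common neighbour, so they are not collinear, and we let $C_{i+1}$ be the circle through them.
Every common neighbour of the three points is joined to $C_{i+1}$.
So $C_{i+1}$ is good, and every point of $C_1\cup\dots\cup C_i$ is joined to it.

\smallskip
\emph{Step 3. Among the frames of good circles, choose one whose circles contain the most points of $S$. Then $S$ is a balanced weak configuration for this frame.}

Since $C_i$ is good, $n_i\leq(1+2\epsi)m\leq1.1m$.
Since the other circles are good and there are at most two poles, \eqref{size} gives $n_i\geq0.9m$.

Suppose that some $x\in S$ lies in no $\Sigma_i$.
Then there are two circles to which $x$ is not joined, say $C_1$ and $C_2$.
For $i=1,2$, let $A_i$ be the set of neighbours of $x$ in $S_i\setminus C_i$, and assume that $\card{A_1}\geq\card{A_2}$.
By the degree condition at $x$,
\[ \card{A_1}+\card{A_2}\geq1.8m-(1+\epsi)m-4\geq\tfrac34m. \]
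In particular $\Sigma_1\neq C_1$, so $\Sigma_1$ is a $2$-sphere.
(For even $d$ this is already a contradiction.)
As $x$ is not joined to $\Sigma_1$, the set $A_1$ lies on a circle $C\subset\Sigma_1$.
A point not joined to $A_1$ has at most two neighbours in it, so $A_1$ is good by Step 1, and hence so is $C$.
Thus $C,C_2,\dots,C_p$ is a frame of good circles, and our choice gives $\card{S\cap C_1}\geq\card{A_1}$.

Now take any $y\in A_1$.
It has at most two neighbours on $C_1$, at most two in $A_1$, and, by Lemma~\ref{frame}\eqref{off}, none in $A_2$.
These three sets are disjoint, so the number of points of $S$ that are not neighbours of $y$ is at least
\[ 2\card{A_1}+\card{A_2}-4\geq\tfrac32\cdot\tfrac34m-4>(1+\epsi)m. \]
This contradicts the degree condition at $y$.
\end{proof}

\section{Extremal sets are Lenz or skew configurations}\label{extremal}
The following induction is in the spirit of Simonovits's progressive induction \cite{Sim}.
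In \cite{Fav}, Swanepoel derives lower bounds on $f(n)-f(n-1)$ from the structure theorem.
Here such a bound and the structure are proved together.

\begin{proof}[Proof of Theorem~\ref{main}]
Call $n$ \emph{steep} if
\[ f(n)-f(n-1)\geq\Bigl(1-\frac{1+\epsi}{p}\Bigr)n. \]
There are infinitely many steep $n$, since otherwise summation would give $f(n)\leq\tau-\epsi n^2/(2p)+O(n)$, contrary to Lemma~\ref{lower}\eqref{Lenz}.

Let $n$ be large and steep, and let $S$ be any extremal set of $n$ points.
Deleting a point leaves an admissible set, so every point of $S$ has at least $f(n)-f(n-1)$ neighbours in $S$.
By Propositions~\ref{weak} and~\ref{strong}, $S$ is a strong configuration, say $S\subset\Sigma_1\cup C_2\cup\dots\cup C_p$.

We show that $n+1$ is steep as well.
Let $N_1,\dots,N_p$ be the numbers of points of $S$ on the disjoint sets $\Sigma_1,C_2,\dots,C_p$.
By \eqref{turan} and Lemma~\ref{low}\eqref{sparse},
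\[ \tau-O(1)\leq u(S)\leq\tau-\frac12\sum_i(N_i-m)^2+O(n^{5/3}), \]
so each $N_i$ is $m+O(n^{5/6})$.
One of $\Sigma_1,C_2,\dots,C_p$ has radius at least $1/\sqrt2$, by Lemma~\ref{frame}\eqref{wide}.
Add a new point on it to $S$, chosen by Lemma~\ref{low}\eqref{extend} in the case of diameters.
The new point is joined to the other $p-1$ sets.
So the enlarged set is admissible, and
\[ f(n+1)-f(n)\geq n-m-O(n^{5/6})\geq\Bigl(1-\frac{1+\epsi}{p}\Bigr)(n+1). \]

By induction, every large $n$ is steep, and so every large extremal set is a strong configuration.
For $d\neq7$ the theorem now follows from Lemma~\ref{frame}\eqref{class}.

For $d=7$ we must decide between the two types.
A skew configuration has at most $\tau+n$ unit distances, so by Lemma~\ref{lower}\eqref{grid} it is not extremal for unit distances.
In a Lenz configuration all three radii equal $1/\sqrt2$.
If it has diameter $1$ and $N_1$ points on the $2$-sphere, then by \eqref{turan} and Lemma~\ref{low}\eqref{one} and \eqref{HP} it has at most
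\[ \tau-\tfrac12(N_1-m)^2+N_1+2\leq\tau+m+\tfrac52 \]
diameters.
The set on the circles \eqref{example} has $\tau+2m-O(1)$, so no Lenz configuration is extremal for diameters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{seven}]
By Theorem~\ref{main}, an extremal set has $n_1,n_2,n_3$ points on the circles of a frame with $h_1<h_2<h_3$.
By \eqref{middle} and Lemma~\ref{low}, its number of diameters is at most
\begin{equation}\label{last}
\sum_{i<j}n_in_j+n_1+1+n_3=n_1n_3+(n_1+n_3)(n_2+1)+1\leq t_3(n+1)+1.
\end{equation}

Suppose that $k$ concyclic points of diameter $1$ have $k$ diameters.
Then each point has two neighbours, its images under a fixed rotation and its inverse.
This rotation shifts the cyclic order by some $s$ places.
The two neighbours of a point are consecutive, since the open arc between them opposite that point is at distance more than $1$ from it.
So $2s\equiv\pm1\pmod k$, and $k$ is odd.

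Thus $t_3(n+1)+1$ diameters can occur only if $n_1$ and $n_3$ are odd and the numbers $n_1,n_2+1,n_3$ differ pairwise by at most $1$.
Writing $n+1=6q+r$ with $0\leq r\leq5$, this requires $r\in\{2,3,4\}$.

Conversely, let $n_1,n_3$ be large and odd, and let $n_2\geq2$.
The regular $n_1$-gon and $n_3$-gon of diameter $1$ have circumradii $\rho_1,\rho_3$ close to $\frac12$.
Place them on circles $C_1,C_3$ with $h_3-h_1=(1-\rho_1^2-\rho_3^2)^{1/2}$.
In $L\oplus V_2$, the points joined to $C_1$ and those joined to $C_3$ form two spheres of radius close to $\sqrt3/2$, with centres about $1/\sqrt2$ apart.
They meet in a circle $C_2$ of radius close to $\sqrt{5/8}$.
Taking $n_2$ points on a minor arc of $C_2$ with chord $1$, including its ends, we attain the left side of \eqref{last}.

Finally, take $(n_1,n_2+1,n_3)$ to be $(2q-1,2q,2q+1)$ if $r=0$, and $(2q+1,2q+r-2,2q+1)$ otherwise.
This gives $t_3(n+1)+1$ diameters for $r=2,3,4$, and $t_3(n+1)$ for $r=0,1,5$.
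\end{proof}

\end{document}
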